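# Chiral limit and optimal bounds for the decay constants of excited pions in holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leptonic decay constants of the excited pions have been seen numerically to vanish in the chiral limit of several holographic models of QCD. We prove this for confining models with general metric, dilaton and scalar potential, assuming dynamical chiral symmetry breaking and a stable, regular background near the boundary. Each decay constant vanishes exactly as fast as the squared pion mass. For the hard wall model we also find the optimal upper bound on $f_{\pi^n}/m_q$ for every excited state, valid at all values of the quark mass, condensate and wall position. Finally, we derive the $3/2$-power law previously fitted to the pseudoscalar residues, together with its coefficient.

## I. Introduction

Dynamical chiral symmetry breaking (DCSB) in QCD requires the excited pions to decouple from the axial current when the quarks are massless [1]. The reason is the generalized Gell-Mann–Oakes–Renner (GOR) relation

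$$f_n m_n^2=2m_q\rho_n . \tag{1.1}$$

Here $f_n\equiv f_{\pi^n}$, $m_n$ and $\rho_n$ are the decay constant, mass and pseudoscalar residue of the $n$-th state, and $n=0$ is the ordinary pion. If $\rho_n$ stays finite and $m_n$ stays positive as $m_q\to0$, then $f_n\to0$. The resulting suppression has been studied on the lattice [2,3] and with sum rules [4,5].

Ballon-Bayona, Krein and Miller [6] examined this question in the hard wall model of holographic QCD [7,8]. In their treatment Eq. (1.1) defines $\rho_n$, so the issue is whether $\rho_n$ stays finite. They found numerically that it does for the lowest states, and they fitted $\rho_n=\gamma m_n^{3/2}$ with $\gamma=4.375\ \mathrm{MeV}^{1/2}$. They conjectured that the decoupling occurs in any holographic model with DCSB and a generalized GOR relation.

Later calculations found the same behavior in nonlinear soft wall models [9], in a model with a dynamical background [10], and in other hard wall models [11]. Pseudoscalar residues had also been computed directly in the massless theory [12]. For the ground state there are analytic derivations of the GOR relation in many models [7,13–15]. Those of Refs. [7,13] use the concentration of a weight function near the boundary, an idea that we use too. For the excited states we know of neither a general proof nor an optimal bound at finite quark mass.

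In this paper we supply both. First, under three conditions on the background stated in Sec. II, we prove the conjecture in the form

$$\lim_{m_q\to0}\frac{f_nm_n^2}{f_0m_0^2}=\frac{c_n}{c_0}\in(0,\infty),\qquad n\ge1, \tag{1.2}$$

where $m_0\to0$ while $f_0$ and $m_n$ have positive limits. The $c_n$ are boundary values of the wave functions of the massless theory. No GOR relation is assumed.

Second, we prove that in the hard wall model, for all positive values of its parameters,

$$f_n<C_n m_q,\qquad C_n=\frac{\sqrt2\,\zeta}{j_n|J_1(j_n)|},\qquad n\ge1. \tag{1.3}$$

Here $j_n$ is the $n$-th positive zero of $J_2$, and $\zeta$ fixes the normalization of the quark mass. None of the $C_n$ can be lowered. With the choice $\zeta=\sqrt3/(2\pi)$ of Ref. [6], $C_1\simeq0.2235$. We also show that the fitted power law is the exact large-$n$ behavior at every quark mass, with $\gamma=(\zeta/2)\sqrt{\pi/z_0}$ for a wall at $z_0$.

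Section II describes the models and their mode equations. Section III proves Eq. (1.2), along with an estimate that is uniform over the whole tower. Section IV treats the hard wall model, and Sec. V concludes.

## II. The holographic models

### A. Backgrounds with DCSB

Let $\pi$ be the phase of the bifundamental scalar and $\partial_\mu\phi$ the longitudinal part of the axial gauge field. In the gauge $A_z=0$, the quadratic action of a flavor nonsinglet component is

$$S=\frac12\int d^4x\int_0^{z_0}\!dz\,\Big\{b\big[(\partial_\mu\pi-\partial_\mu\phi)^2-(\partial_z\pi)^2\big]+a(\partial_z\partial_\mu\phi)^2\Big\}. \tag{2.1}$$

The positive $C^2$ functions $a(z)$ and $b(z)$ contain the metric, the dilaton couplings and the scalar profile $v(z)$. Both may depend on $m_q$. The hard wall model has

$$a=\frac1{g_5^2z},\qquad b=\frac{v^2}{z^3},\qquad v=\zeta m_qz+\frac{\sigma_q}{\zeta}z^3 . \tag{2.2}$$

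In general we define

$$s=\sqrt b,\qquad U=\frac{s''}{s},\qquad \beta=\frac ba,\qquad W(z)=\int_0^z\frac{dt}{b},\qquad R(z)=\int_0^z\frac{dt}{a},$$

and make the following assumptions for small $m_q>0$.

**(A) Ultraviolet regularity.** There are constants $z_1<z_0$ and $\beta_1$, independent of $m_q$, such that on $(0,z_1]$

$$U\ge-\frac1{4z^2},\qquad \beta\le\beta_1,\qquad a'\le0 .$$

**(B) DCSB.** $W$ is finite for $m_q>0$. As $m_q\to0$, the functions $a,b$ converge with two derivatives, locally uniformly away from $z=0$, to positive functions $\bar a,\bar b$ with $\int_0dz/\bar b=\infty$.

**(C) Confinement.** Either $z_0$ is finite and fixed, or $z_0=\infty$ and $V:=s(1/s)''+\beta\to\infty$ as $z\to\infty$, uniformly in $m_q$.

The first inequality in (A) is the Breitenlohner–Freedman bound [16]. It is required only near the boundary, so it may be violated in the interior, as happens in models where this triggers DCSB. Condition (B) says that the source term of $v$ disappears while $v$ itself survives. For example, $v\sim z$ makes $1/b$ integrable at the boundary, and $v\sim z^3$ does not.

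The model (2.2) has $U=3/(4z^2)$ and satisfies (A)–(C). In the soft wall models of Ref. [9], $b=e^{-\Phi}v^2/z^3$ with an effective dilaton $\Phi$ that is quadratic at both ends. The field equation with quartic coupling $\lambda_X$ gives

$$U=\frac3{4z^2}+\frac{3\Phi'}{2z}+\frac{\Phi'^2}4-\frac{\Phi''}2+\frac{\lambda_Xv^2}{2z^2}.$$

Thus (A) and (C) hold on any branch of positive solutions for which $v/z$ stays bounded at small $z$, and $v$ and $v'/v$ stay bounded at large $z$. The existence of a branch with DCSB is an input, as it is in the conjecture.

### B. Equations of motion and Kaluza–Klein modes

A mode of squared mass $\lambda$ satisfies $(a\phi')'=-b(\pi-\phi)$ and $b\pi'=\lambda a\phi'$, with $\pi(0)=\phi(0)=0$. Following Refs. [13,17], we use the variable $y=-a\phi'$. With $\chi=\pi-\phi$ the equations become

$$y'=b\chi,\qquad \chi'=\frac{\beta-\lambda}{b}\,y,\qquad \chi(0)=0 . \tag{2.3}$$

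Equivalently, $\psi=y/s$ obeys $-\psi''+V\psi=\lambda\psi$. The infrared condition is $y(z_0)=0$ for a hard wall, as in Ref. [6], and square integrability of $\psi$ for $z_0=\infty$.

For two solutions,

$$(y_1\chi_2)'=b\chi_1\chi_2+\frac{y_1y_2}{a}-\lambda_2\frac{y_1y_2}{b}. \tag{2.4}$$

The infrared boundary term in this identity vanishes for modes. When $z_0=\infty$, testing the equation against $y$ times a squared cutoff shows that $b|\chi|^2$ and $|y|^2/a$ are integrable at infinity. Then $y_1\chi_2$ and its derivative are integrable, so $y_1\chi_2\to0$.

It follows that the eigenvalues $\lambda_n=m_n^2$ are positive and that the modes are orthogonal in the norm

$$\mathcal N=\int_0^{z_0}\Big(b\chi^2+\frac{y^2}a\Big)dz=\lambda\int_0^{z_0}\frac{y^2}{b}\,dz . \tag{2.5}$$

Canonical normalization is $\mathcal N=1$. The holographic axial current then gives [6,13]

$$f_n=\frac{|y_n(0)|}{\sqrt{\mathcal N_n}} . \tag{2.6}$$

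## III. Decay constants of the excited pions near the chiral limit

The chiral limit of Eq. (2.3) is singular, because the weight $1/b$ ceases to be integrable. We first obtain estimates that are uniform in $m_q$ and then take the limit. In this section $C$ and the constants in $O(\cdot)$ do not depend on $m_q$.

### A. A bound at finite quark mass

Let $h>0$ solve $h''=Uh$ on $(0,z_1]$, with $\int_0h^{-2}dz=\infty$. By (A), $h/\sqrt z$ is a convex function of $\ln z$. If its slope were negative anywhere, it would grow at least linearly as $\ln z\to-\infty$, and the integral would converge. Hence $h/\sqrt z$ is nondecreasing, and

$$h(t)^2\int_t^z h^{-2}\le t\ln(z/t).$$

This applies to $h=sW$, for which $h^{-2}=-(1/W)'$. In the limiting background it applies to $h=\bar s$. For $0<t<z\le z_1$ we obtain

$$b(t)\,\frac{W(t)}{W(z)}\int_t^z\frac1b\le t\ln\frac zt,\qquad \bar b(t)\int_t^z\frac1{\bar b}\le t\ln\frac zt . \tag{3.1}$$

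Call the solution of Eq. (2.3) with $y(0)=1$ the *regular solution*. It is given by the series $\sum_j y^{(j)}$, where

$$y^{(0)}=1,\qquad y^{(j+1)}(z)=\int_0^zdt\,b(t)\int_0^t\frac{\beta-\lambda}{b}\,y^{(j)} .$$

Suppose $|\beta-\lambda|\le L$, and put $e_j(z)=W(z)^{-1}\int_0^z|y^{(j)}|/b$. Exchanging the integrations and using Eq. (3.1) gives

$$e_{j+1}(z)\le L\int_0^z t\ln(z/t)\,e_j(t)\,dt,\qquad\text{so}\qquad e_j\le\frac{(Lz^2/4)^j}{(j!)^2}.$$

The regular solution therefore exists, is unique and is entire in $\lambda$. It obeys

$$\int_0^z\frac{|y-1|}{b}\le W(z)\big[I_0(\sqrt L\,z)-1\big]. \tag{3.2}$$

Now take $M\ge\max(z_1^{-1},\sqrt{\beta_1})$ and set $z=1/M$. For a normalized mode with $m_n\le M$ we may use $L=M^2$. Since $\pi_n=-\lambda_n\int_0y_n/b$ and $2-I_0(1)>0.73$, Eq. (3.2) implies

$$\Big|\int_0^zbW\pi_n\Big|\ge0.73\,f_nm_n^2H,\qquad H:=\int_0^zbW^2 .$$

On the other hand, $\pi_n=\chi_n-\int_0y_n/a$. With $J(t)=\int_t^zbW$ this gives

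$$\int_0^zbW\pi_n=\int_0^z\Big(bW\chi_n-\frac{Jy_n}{a}\Big).$$

The right side is the inner product (2.5) of the mode with a fixed vector. That vector has squared norm $H+\int_0^zJ^2/a$. The Cauchy–Schwarz inequality gives $J(t)^2\le H\int_t^zb$, and (A) gives $bR\le\beta_1t$. Therefore $\int_0^zJ^2/a\le H\int_0^zbR\le H/2$. Bessel's inequality now yields

$$\sum_{m_n\le M}f_n^2m_n^4\le 3\left[\int_0^{1/M}bW^2\,dz\right]^{-1}. \tag{3.3}$$

### B. The chiral limit

The natural small parameter is $\eta=1/W(z_1)$. By (B) and Fatou's lemma, $\eta\to0$. The function $p=\eta W=1-\eta\int_z^{z_1}1/b$ then tends to one at each $z>0$.

*The massless problem.* In the limiting background, a solution with boundary values $(y,\chi)=(0,c)$ satisfies

$$\chi(z)=c+\int_0^zdt\,\bar b(t)\chi(t)\int_t^z\frac{\bar\beta-\lambda}{\bar b}.$$

By Eq. (3.1), the iteration used above gives a unique solution, entire in $\lambda$. In particular, a solution with finite boundary values is determined by them. We write $(\hat y,\hat\chi)$ for the solution with $c=1$.

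Let $\bar\lambda_1<\bar\lambda_2<\cdots$ be the values for which $(\hat y,\hat\chi)$ meets the infrared condition. They are positive by Eq. (2.4), and there are infinitely many by (C) and Sturm oscillation. For $n\ge1$, let $c_n=\hat{\mathcal N}_n^{-1/2}$. This is the value of $|\chi(0)|$ in the normalized mode.

At $\lambda=0$ the coefficients $\bar b$ and $1/\bar a$ of the system are integrable at the boundary. The solution meeting the infrared condition thus has finite boundary values, and Eq. (2.4) gives $\mathcal N=-y(0)\chi(0)$. Once normalized, it has boundary values $(1/c_0,-c_0)$ for some $c_0>0$. This is the Goldstone mode.

*Convergence in the ultraviolet.* Equation (3.1) and condition (A) imply $b(p+R)\le C$ and $R\le Cz$ on $(0,z_1]$. We need the regular solution in two regimes.

(i) For $\lambda$ in a bounded complex set, Eq. (3.2) gives

$$|\eta\chi|\le Cp,\qquad \eta\chi=-\lambda p+O(z),\qquad \eta y=\eta+O(z).$$

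(ii) For $\lambda=\eta\kappa$ with $\kappa$ bounded, $\chi=\int_0^z(1/a-\kappa p')y$. Hence $|\chi|\le(R+|\kappa|p)\sup_{(0,z]}|y|$, and Gronwall's inequality gives

$$|\chi|\le C(p+R),\qquad \chi=-\kappa p+O(z),\qquad y=1+O(z).$$

Let $m_q\to0$ with $\lambda$, respectively $\kappa$, convergent. Any subsequential limit solves the massless equations, and these estimates fix its boundary values. By uniqueness, $\eta(y,\chi)\to-\lambda(\hat y,\hat\chi)$ in case (i). In case (ii), $(y,\chi)$ tends to the $\lambda=0$ solution with boundary values $(1,-\kappa)$. The norm densities are uniformly bounded on $(0,z_1]$, so their integrals converge as well.

*Convergence in the infrared.* For a hard wall, let $(y^{\rm IR},\chi^{\rm IR})$ have the values $(0,1)$ at $z_0$. It is analytic in $\lambda$ and continuous in the background.

For a soft wall and $|\lambda|\le\Lambda$, choose $z_2$ so that $V\ge2\Lambda$ on $[z_2,\infty)$. The Dirichlet operator on this half line is bounded below by $2\Lambda$. There is therefore a unique square integrable solution with $\psi(z_2)=1$. It is analytic in $\lambda$ and uniformly bounded in $L^2$. Its limits are square integrable solutions with the same normalization, so it converges by uniqueness. For real $\lambda$, the maximum principle gives $0<\psi\le e^{-\sqrt\Lambda(z-z_2)}$. Dominated convergence then applies to the infrared part of the norm, which equals $\lambda\int_{z_1}^\infty\psi^2-y(z_1)\chi(z_1)$.

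*Matching.* The squared masses are the zeros of the Wronskian $D(\lambda)=y\chi^{\rm IR}-\chi y^{\rm IR}$. By (i),

$$\eta D(\lambda)\to-\lambda\hat D(\lambda)$$

uniformly on $|\lambda|\le\Lambda$, where $\hat D$ is the Wronskian of the massless problem. The zeros of $\hat D$ are the $\bar\lambda_n$. They are simple, since Green's identity makes $\hat D'(\bar\lambda_n)$ a nonzero multiple of $\int\hat y^2/\bar b$. Hurwitz's theorem shows that $\lambda_0\to0$ and that $\lambda_n\to\bar\lambda_n$ for $n\ge1$. Thus exactly one state becomes massless.

For $n\ge1$, convergence of the norms gives $\eta\sqrt{\mathcal N_n}\to\bar\lambda_n/c_n$.

For $n=0$ we use (ii). The function $D(\eta\kappa)$ tends to a nonzero multiple of $\kappa-c_0^2$, so it has a zero at $\kappa=c_0^2+o(1)$. This zero must be $\lambda_0/\eta$. The corresponding regular solution tends to $c_0$ times the Goldstone mode, and so $\mathcal N_0\to c_0^2$.

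With Eq. (2.6), we arrive at the first result.

**Theorem 1.** *Under (A)–(C), as $m_q\to0$,*

$$f_0\to\frac1{c_0},\qquad \frac{m_0^2}{\eta}\to c_0^2,\qquad m_n^2\to\bar\lambda_n>0,\qquad \frac{f_n}{\eta}\to\frac{c_n}{\bar\lambda_n}>0\quad(n\ge1). \tag{3.4}$$

*In particular, every excited-state decay constant vanishes, and Eq. (1.2) holds.*

### C. Dependence on the quark mass

Theorem 1 does not use any particular definition of $m_q$, so it allows logarithmic running. Suppose now that $\bar qq$ has a fixed ultraviolet dimension $2+\nu$, with $0<\nu\le1$. Precisely, assume that

$$s\simeq\zeta m_qz^{1/2-\nu},\qquad \bar s\simeq\frac{\sigma_q}{\zeta}z^{1/2+\nu}\qquad(z\to0),$$

and that $U_1=U-(\nu^2-\tfrac14)/z^2$ is uniformly $O(z^{\alpha-2})$ for some $\alpha>0$.

The function $h_1=2\nu\zeta m_q\,sW/z^{1/2+\nu}$ then solves

$$h_1(z)=1+\frac1{2\nu}\int_0^zt\big[1-(t/z)^{2\nu}\big]U_1(t)\,h_1(t)\,dt .$$

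By dominated convergence in its iteration series, $h_1\to\zeta\bar s/(\sigma_qz^{1/2+\nu})$ uniformly on $(0,z_1]$. Evaluating at $z_1$ gives $\eta/m_q\to2\nu\sigma_q$. Therefore

$$\lim_{m_q\to0}\rho_n=\nu\sigma_qc_n,\qquad \lim_{m_q\to0}\frac{f_n}{m_q}=\frac{2\nu\sigma_qc_n}{\bar\lambda_n}\quad(n\ge1). \tag{3.5}$$

Since $h_1$ is uniformly bounded below, the right side of Eq. (3.3) is at most $Cm_q^2M^{2+2\nu}$. The excited masses stay away from zero, so for small $m_q$

$$f_n\le C\,m_q\,m_n^{\nu-1},\qquad n\ge1, \tag{3.6}$$

with a single constant for the whole tower.

## IV. Results for the hard wall model

We now take the background (2.2) at arbitrary $m_q>0$. Write $\mu=\zeta m_q$, $\Sigma=\sigma_q/\zeta$ and $T=\mu+\Sigma z^2$. Then

$$b=\frac{T^2}{z},\qquad \beta=g_5^2T^2,\qquad W=\frac{z^2}{2\mu T},\qquad R=\frac{g_5^2z^2}{2}.$$

### A. Removal of the ground state

Fix $n\ge1$ and take $y(0)=1$, so that $f_n^{-2}=\mathcal N$. Equation (2.5) implies $\lambda>g_5^2\mu^2$. Since $f_n/\mu$ is dimensionless, we may choose units in which $\lambda-g_5^2\mu^2=1$. Put

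$$\epsilon=g_5^2\mu\Sigma,\qquad \xi=\epsilon z^2,\qquad K=1-\xi .$$

Then

$$\lambda-\beta=1-2\xi-g_5^2\Sigma^2z^4,\qquad A:=\lambda W-R=\frac{z^2K}{2\mu T}.$$

We make an energy-dependent transformation, related to the Abraham–Moses removal of a bound state [18]:

$$F=-4\mu^2(Ay+\chi),\qquad u=-\chi/A .$$

Where $K>0$, Eq. (2.3) becomes

$$F'=z^3K^2u,\qquad u'=-\frac{\lambda-\beta}{z^3K^2}F,\qquad F(0)=0,\quad u(0)=1 . \tag{4.1}$$

The original variables are recovered from

$$4\mu^2b\chi^2=z^3K^2u^2,\qquad -2\mu y=\frac{\Sigma F}{K}+\mu E,\qquad E:=\frac{F}{z^2K}-2u .$$

We first count the zeros of $F$. By Sturm's oscillation theorem, $y$ has $n+1$ zeros in $(0,z_0]$, and $\chi$ alternates in sign at them. At these points $F=-4\mu^2\chi$, so $F$ vanishes between any two of them.

Suppose that $K$ vanishes at some $z_K<z_0$. Then $\lambda-\beta<0$ on $[z_K,z_0]$, and $y\chi$ increases there to its final value zero. Neither $y$ nor $\chi$ can vanish in $[z_K,z_0)$. Since $F=-4\mu^2\chi$ at $z_K$ too, this point can replace the wall in the count. In all cases $F$ has an $n$-th positive zero $z_F<z_0$, and $K>0$ on $[0,z_F]$.

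Restrict the norm to $(0,z_F)$ and drop the nonnegative term in $E^2$:

$$4\mu^2\mathcal N>\int_0^{z_F}\Big[z^3K^2u^2+\frac{g_5^2\Sigma^2zF^2}{K^2}+\frac{2\epsilon zFE}{K}\Big]dz .$$

By Eq. (4.1), the first term integrates to $\int(\lambda-\beta)F^2/(z^3K^2)$. The last term equals $2\epsilon F^2/(zK^2)-2\epsilon(F^2)'/(z^2K^3)$. After an integration by parts, the terms in $\Sigma^2$ cancel and we find

$$4\mu^2\mathcal N>\int_0^{z_F}\frac{F^2}{z^3K^2}\Big[1-4\epsilon\,\frac{1-4\xi}{(1-\xi)^2}\Big]dz . \tag{4.2}$$

Next define a coordinate $x$ by $x^3dx=z^3K^2dz$ and $x(0)=0$. Explicitly,

$$x^4=z^4q,\qquad q=1-\tfrac43\xi+\tfrac12\xi^2,\qquad G:=\Big(\frac{dz}{dx}\Big)^2=\frac{q^{3/2}}{(1-\xi)^4}.$$

Equation (4.1) becomes

$$\Big(\frac{F_x}{x^3}\Big)_x+(1-\delta)\frac F{x^3}=0,\qquad F\simeq\frac{x^4}4, \tag{4.3}$$

with

$$\delta=\delta_0+g_5^2\Sigma^2z^4G,\qquad \delta_0=1-(1-2\xi)G .$$

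On $0\le\xi<1$ the function $q$ is positive and decreasing, and differentiation gives

$$\frac{d\ln G}{d\xi}=\frac{2-\frac{11}6\xi+\frac12\xi^2}{q(1-\xi)}\ge2,\qquad \frac{d\delta_0}{d\xi}=\frac{G\,\xi(7-3\xi)}{6q(1-\xi)} .$$

The second expression is nonnegative and increasing. Thus $\delta\ge0$, and $\delta/z^2$ is nondecreasing. Since $z^2/x=zq^{-1/4}$ increases, $\delta/x$ is nondecreasing as well.

We also have $G\ge1+2\xi\ge1+2\epsilon x^2$. Moreover $G(1-4\xi)/(1-\xi)^2\le1$. This is trivial for $\xi\ge1/4$, and otherwise follows from $G\le(1-2\xi)^{-1}$ and $(1-\xi)^2\ge1-2\xi$. With $X=x(z_F)$, Eq. (4.2) therefore gives

$$4\mu^2\mathcal N>\int_0^X\frac{F^2}{x^3}\big[1+2\epsilon(x^2-2)\big]dx .$$

The term in $\epsilon$ has a nonnegative integral. To see this, use Eq. (4.3) and expand $\int(F_x-2F/x)^2x^{-3}\ge0$ to obtain

$$\int_0^X\frac{F^2}{x^3}\ge\int_0^X\frac{F_x^2}{x^3}\ge4\int_0^X\frac{F^2}{x^5}.$$

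The claim follows because $x^2-2\ge4(1-4/x^2)$.

Setting $F=\sqrt{8/\pi}\,x^{3/2}\Psi$, we conclude that

$$\frac{\mu^2}{f_n^2}>\frac2\pi\int_0^X\Psi^2dx,\qquad \Psi''+\Big(1-\delta-\frac{15}{4x^2}\Big)\Psi=0 . \tag{4.4}$$

Here $X$ is the $n$-th positive zero of $\Psi$, and $\Psi/\Psi_B\to1$ at the origin, where $\Psi_B=\sqrt{\pi x/2}\,J_2(x)$.

### B. Comparison with Bessel functions

Using only that $\delta\ge0$ is smooth and $\delta/x$ is nondecreasing, we shall prove

$$\int_0^X\Psi^2dx\ge\int_0^{j_n}\Psi_B^2\,dx=\frac\pi4\,j_n^2J_1(j_n)^2 . \tag{4.5}$$

Sturm comparison suffices for $n=1$. For higher $n$ we must also follow the amplitude from one oscillation to the next.

*Modulus and phase.* Write $\Psi_B=\mathcal M\sin\theta$, where

$$\mathcal M^2=\frac{\pi x}2\,(J_2^2+Y_2^2),\qquad \theta'=\mathcal M^{-2},\qquad\theta(0)=0 .$$

Then $\theta(j_n)=n\pi$. Also $\theta(x_*)=\pi/2$ at the first zero $x_*\simeq3.384$ of $Y_2$. Nicholson's formula [19],

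$$J_2^2+Y_2^2=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh4t\,dt,$$

can be rewritten as

$$\mathcal M^2=\frac4\pi\int_0^\infty K_0(2t)\,\mathcal K(t^2/x^2)\,dt,\qquad \mathcal K(t)=\frac{(1+\alpha_+t)(1+\alpha_-t)}{\sqrt{1+t}},$$

with $\alpha_\pm=4\pm2\sqrt2$. Since $\mathcal K$ increases from one, $\mathcal M$ decreases to one. Since $1<\alpha_-<2$,

$$\frac d{dt}\frac{t\mathcal K'}{\mathcal K}=\sum_\pm\frac{\alpha_\pm}{(1+\alpha_\pm t)^2}-\frac1{2(1+t)^2}>0 .$$

By Hölder's inequality, $\ln\mathcal M$ is then convex in $\ln x$. In other words, $x\mathcal M'/\mathcal M$ is nondecreasing.

At $x_*$ this quantity equals $x\Psi_B'/\Psi_B=xJ_1/J_2-3/2$. The ratio $xJ_1/J_2$ decreases on $(0,j_1)$. It still exceeds $5/4$ at $x=3.4$, where $J_1=0.1792$ and $J_2=0.4697$ [20]. Hence $x\mathcal M'/\mathcal M>-1/4$ for $x\ge x_*$, so that

$$x\mathcal M^4\ \text{ is increasing for } x\ge x_* . \tag{4.6}$$

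*Amplitudes.* The function $w(\theta)=\Psi/\mathcal M$ satisfies

$$w_{\theta\theta}+Qw=0,\qquad Q=1-\delta\mathcal M^4,\qquad \Psi^2dx=\mathcal M^4w^2d\theta .$$

By Eq. (4.6), $Q$ is nonincreasing for $\theta\ge\pi/2$.

The identity $\Psi'\Psi_B-\Psi\Psi_B'=\int_0^x\delta\,\Psi\Psi_B$ shows that $\Psi/\Psi_B$ is nondecreasing and at least one on $(0,j_1)$. In particular,

$$\int_0^{x_*}\Psi^2dx\ge\int_0^{x_*}\Psi_B^2\,dx . \tag{4.7}$$

It also shows that the first critical point $\theta_1=\theta(x_1)$ of $w$ has $x_1\ge x_*$ and $w(\theta_1)\ge1$.

At every critical point before the last zero we must have $Q>0$, since otherwise $|w|$ could never decrease again. Each of the $n$ arches of $|w|$ thus has a single crest, of height $w_k$. Following Sonin [21], we note that $w^2+w_\theta^2/Q$ has derivative $-Q_\theta w_\theta^2/Q^2\ge0$ between crests. Therefore $w_k\ge1$ for all $k$.

*Phases.* On the $k$-th arch write $|w|=w_k|\sin\varphi|$. This defines a continuous phase $\varphi$ that increases from $\pi/2$ at $x_1$ to $n\pi$ at $X$. Let $r=d\varphi/d\theta$.

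Integrating $(w_\theta^2)_\theta=-Q\,(w^2)_\theta$ from the crest shows that $r^2=w_\theta^2/(w_k^2-w^2)$ is a mean value of $Q$. The mean is taken between the current point and the crest, with weight $|d(w^2)|$. Since $Q$ is nonincreasing, so is $r$, both within an arch and across a zero. Moreover,

$$r\le k_1:=\sqrt{1-\delta(x_1)}\le1 .$$

We claim that $x_*\ge k_1x_1$. Suppose instead that $x_2=x_*/k_1<x_1$. On $(0,x_2]$ we have $\delta\le1-k_1^2$, and Sturm comparison with $\Psi_B(k_1x)$ gives

$$\frac{x\Psi'}{\Psi}\Big|_{x_2}\le\frac{x\Psi_B'}{\Psi_B}\Big|_{x_*}=\frac{x\mathcal M'}{\mathcal M}\Big|_{x_*}\le\frac{x\mathcal M'}{\mathcal M}\Big|_{x_2}.$$

This says that $w_\theta\le0$ before the first crest, which is a contradiction.

For $x\ge x_1$, define $\tilde x$ by $\theta(\tilde x)=\varphi$. Since $\varphi\le\theta$, we have $x_*\le\tilde x\le x$. Hence

$$\frac{d\tilde x}{dx}=r\,\frac{\mathcal M(\tilde x)^2}{\mathcal M(x)^2}\ge r,\qquad \tilde x\ge k_1x_1+\int_{x_1}^xr\,dx\ge r(x)\,x .$$

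Equation (4.6) now gives $\mathcal M(x)^4\ge r\,\mathcal M(\tilde x)^4$, and so

$$\int_{x_1}^X\Psi^2dx\ge\int_{\pi/2}^{n\pi}\mathcal M(\tilde x)^4\sin^2\!\varphi\,d\varphi=\int_{x_*}^{j_n}\Psi_B^2\,dx .$$

Adding Eq. (4.7) proves Eq. (4.5). Together with Eq. (4.4), this proves the inequality (1.3).

### C. Asymptotic behavior and optimality

We restore arbitrary units, and put $B=\beta(z_0)$ and $\tau=\mu/T(z_0)$.

If $\beta$ is set to zero in Eq. (2.3), then $s\chi\propto\sqrt zJ_1(kz)$ with $\lambda=k^2$. The wall condition becomes $kz_0J_2(kz_0)=2\tau J_1(kz_0)$. For the $n$-th excited state, the root $k_n^{(0)}z_0$ lies between $j_n$ and the $(n+1)$-th zero of $J_0$. It tends to $j_n$ as $\tau\to0$. Since $0\le\beta\le B$, Sturm comparison gives

$$\big(k_n^{(0)}\big)^2\le m_n^2\le\big(k_n^{(0)}\big)^2+B . \tag{4.8}$$

To estimate the norm, let $m=m_n$ and $P=s\pi$, normalized by $P\simeq(mz)^{3/2}/2$. Then $|y(0)|=\mu/\sqrt m$. The field equations give $(b\pi')'=-\lambda b\chi$ and $\lambda\phi'=\beta\pi'$. Integrating the second by parts, we find

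$$P''+\Big(m^2-\frac3{4z^2}\Big)P=\mathcal S,\qquad \mathcal S=\lambda s\phi=\beta P-4g_5^2\Sigma\,s\int_0^zt^{3/2}P\,dt .$$

Since $\Sigma z^2\le T$, the source obeys $|\mathcal S(z)|\le3B\sup_{(0,z]}|P|$.

Let $\omega(z)=\min(1,mz)$. The Green kernel of the left side is

$$\frac\pi2\sqrt{zt}\,\big[J_1(mt)Y_1(mz)-Y_1(mt)J_1(mz)\big].$$

For $t\le z$ it is bounded by an absolute constant times $m^{-1}\omega(z)^{3/2}\omega(t)^{-1/2}$. Assume that $d_n:=Bz_0/m_n\le1$. Gronwall's inequality applied to $\sup|P|/\omega^{3/2}$ gives

$$s\chi=P-\mathcal S/m^2=\sqrt{mz}\,J_1(mz)+O(d_n).$$

The other part of the norm obeys $\int y^2/a\le(B/m^2)\mathcal N$ by Eq. (2.5), and $B/m^2\le d_n/j_1$. We obtain, with an absolute constant in the error,

$$\frac{\zeta^2m_q^2}{f_n^2}=\mathcal I(m_nz_0)\,\big[1+O(d_n)\big], \tag{4.9}$$

where

$$\mathcal I(x)=\int_0^xtJ_1(t)^2dt=\frac{x^2}2\big(J_1^2-J_0J_2\big)=\frac x\pi+O(1).$$

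Now fix $n$, $g_5$ and $z_0$, and let $\Sigma z_0^3\to0$ with $\mu/(\Sigma z_0^2)\to0$. Then $d_n\to0$ and $\tau\to0$, and Eq. (4.8) gives $m_nz_0\to j_n$. Since $\mathcal I(j_n)=j_n^2J_1(j_n)^2/2$, Eq. (4.9) gives $f_n/m_q\to C_n$.

At fixed parameters and large $n$, Eq. (4.8) instead gives $m_nz_0=n\pi+O(1)$, so $d_n=O(1/n)$. These two limits complete the second result.

**Theorem 2.** *In the hard wall model, for every $n\ge1$ and all $m_q,\sigma_q,z_0,g_5>0$,*

$$f_n<\frac{\sqrt2\,\zeta}{j_n|J_1(j_n)|}\,m_q ,$$

*and the constant is optimal for each $n$. As $n\to\infty$,*

$$f_n=\frac{\zeta m_q}{\sqrt n}\big[1+O(n^{-1})\big],\qquad \rho_n=\frac\zeta2\sqrt{\frac\pi{z_0}}\;m_n^{3/2}\big[1+O(n^{-1})\big], \tag{4.10}$$

*uniformly for bounded $m_q$.*

Table I compares the bound with the values reported in Ref. [6]. All three lie within 10% of it, although the bound uses neither the condensate nor the wall position.

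**Table I.** The optimal bound for $\zeta=\sqrt3/(2\pi)$ and $m_q=8.31$ MeV. The Bessel values are from Ref. [20].

| $n$ | 1 | 2 | 3 |
|---|---|---|---|
| $j_n$ | 5.1356 | 8.4172 | 11.6198 |
| $\lvert J_1(j_n)\rvert$ | 0.33967 | 0.27138 | 0.23244 |
| $C_n$ | 0.2235 | 0.1707 | 0.1443 |
| $C_nm_q$ (MeV) | 1.86 | 1.42 | 1.20 |
| $f_n$ from Ref. [6] (MeV) | 1.68 | 1.34 | 1.16 |

For $z_0^{-1}=322.5$ MeV [13], the coefficient in Eq. (4.10) is $\gamma=4.387\ \mathrm{MeV}^{1/2}$. The value fitted in Ref. [6] differs from it by 0.3%.

## V. Conclusions and perspectives

We have proved the conjecture of Ref. [6] for models of the form (2.1) that satisfy (A)–(C). The Breitenlohner–Freedman bound near the boundary keeps the pseudoscalar residues under control. It thereby plays the role that the ultraviolet behavior of the quark–antiquark kernel plays in the QCD argument [1]. The limits in Eq. (1.2) are never zero, so no background in this class makes an excited pion decouple faster than $m_0^2$.

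In the hard wall model we have determined the exact supremum of $f_n/m_q$ for every excited state. Once the normalization of the quark mass is fixed, a larger value cannot be accommodated by any change of the condensate, wall position or gauge coupling.

The constants $C_n$ are specific to the background (2.2), and their analogues for soft wall models remain open. Our analysis also leaves out the flavor singlet channel and models with several bifundamental scalars, where Eq. (2.3) is replaced by a larger coupled system.
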